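\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[The paraHermitian Goldberg-Sachs theorem]
{A short proof of the paraHermitian Goldberg-Sachs theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Goldberg-Sachs theorem of Ivanov and Zamkovoy for paraHermitian
4-manifolds is proved using the Levi-Civita connection alone. Each eigenbundle
is framed by the gradients of two first integrals. In this frame the relevant
component of the co-differential of the Weyl tensor consists of two terms, and
one commutator completes the proof. Spinors, the Newman-Penrose equations and
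the second Bianchi identity are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A paraHermitian 4-manifold is a 4-manifold of neutral signature with two
complementary foliations by totally isotropic surfaces. We denote their tangent
bundles by $T^+$ and $T^-$. The Goldberg-Sachs theorem \cite{GS} of General
Relativity has a version for Hermitian surfaces, due to Apostolov and Gauduchon
\cite{AG}. Ivanov and Zamkovoy obtained the following paraHermitian version
\cite[Theorem~1.1]{IZ}, of which we give a short proof.

\begin{thm}\label{main}
On a paraHermitian 4-manifold $(M,g,P)$ with fundamental form $F$, Lee form
$\theta$ and Weyl tensor $W$, these three statements are equivalent:
\begin{enumerate}
\item[a)] $d\theta^+=0$;
\item[b)] $W^+_2=0$, that is, $F$ is an eigenform of $W^+$;
\item[c)] $(\delta W^+)^-=0$, that is, $\delta W(A;B,C)=0$ whenever $A,B,C$ all
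lie in $T^+$ or all lie in $T^-$.
\end{enumerate}
\end{thm}

\begin{co}[\cite{IZ}]\label{cor}
These statements hold if the Ricci tensor satisfies
$\rho(P\cdot,P\cdot)=-\rho$. In particular they hold if $g$ is Einstein.
\end{co}

The difficult implication is c) $\Rightarrow$ a). In \cite{IZ} it is derived
from the curvature of the Chern connection, formulas for the Ricci tensors, the
second Bianchi identity and two applications of the Ricci identities. The
equivalence of b) and c) is also a case of the generalized Goldberg-Sachs
theorem of Kundt and Thompson \cite{KT} and Robinson and Schild \cite{RS}. Its
spinor proof is in \cite[\S7.3]{PR}, and for neutral signature see
\cite[(6.2.17)]{Law}. Gover, Hill and Nurowski \cite{GHN} treat all signatures
by means of the Newman-Penrose equations. These treatments are the closest to
ours.

We keep their classical strategy: one component of $W$ satisfies an
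overdetermined equation along the leaves, and the integrability condition
forces it to vanish. The simplification lies in how the equation and its
integrability condition are obtained. Let $D$ be $T^+$ or $T^-$, and let $X,Y$
be the gradients of two independent functions that are constant along $D$. We
show that for $A\in D$
\[
W(X,Y)A=fA,\qquad f=-\tfrac14\,d\theta(X,Y),\qquad
\delta W(A;X,Y)=Af+\tfrac52\,\theta(A)f .
\]
The theorem follows at once from these identities. The symmetry of the Hessian
expresses every connection coefficient that occurs through $\theta$, including
the one transverse to the leaves. Hence $\delta W$ can be evaluated from its
definition, and no spinor calculus, table of structure equations or auxiliary
connection has to be set up.

Two ingredients have earlier forms. Frames made from the differentials of first
integrals go back to Pleba\'nski and Robinson \cite{PlR}; see also
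\cite[\S3]{LM}. The relation between $f$ and $d\theta$ is part of the
description of $W^+$ in \cite[\S4.1]{IZ}, and it corresponds to the curvature
formula for the characteristic connection in \cite{GHN}. It is proved again
below. No result of the papers just mentioned is used in the proof.

\section{Preliminaries}\label{prel}

Let $(M,g,P)$ be a paraHermitian 4-manifold. Thus $P^2=1$, the endomorphism $P$
is skew-symmetric for $g$, and its $\pm1$-eigenbundles $T^\pm$ are integrable.
They are totally isotropic of rank two, so each is its own orthogonal
complement. The fundamental form is $F(U,V)=g(U,PV)$, and the Lee form is the
unique 1-form with
\[
dF=\theta\wedge F .
\]

Let $\nabla$ be the Levi-Civita connection and
$R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. We use $g$ to identify 2-forms,
bivectors and skew-symmetric endomorphisms, with
$(U\wedge V)S=g(V,S)U-g(U,S)V$. The Weyl tensor is defined by
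\begin{equation}\label{weyl}
R(U,V)=W(U,V)+hU\wedge V+U\wedge hV,\qquad
h=\tfrac12\left(\rho-\tfrac s6\,g\right),
\end{equation}
where $s$ is the scalar curvature. We write $W(U,V,S,T)=g(W(U,V)S,T)$. The
co-differential of $W$ is
\[
\delta W(S;U,V)=\tr\bigl(T\mapsto(\nabla_TW)(U,V)S\bigr).
\]

Let $D$ be either of $T^\pm$, let $X,Y$ be a local frame of $D$, and let
$X^*,Y^*$ be the $g$-dual frame of the other eigenbundle. Orient $M$ so that
$F$ is self-dual. Then the bundle $\Lambda^+$ of self-dual forms has the basis
\[
X\wedge Y,\qquad \Phi=X\wedge X^*+Y\wedge Y^*,\qquad X^*\wedge Y^* .
\]
Here $\Phi=\pm F$, and the other two elements span the orthogonal complement
$F^\perp$ of $F$ in $\Lambda^+$. As endomorphisms, $X\wedge Y$ vanishes on $D$,
$\Phi$ is the identity on $D$, and $X^*\wedge Y^*$ maps $D$ onto the other
eigenbundle.

The only fact about four-dimensional curvature that we need is the standard one
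that $W$ is a self-adjoint operator on 2-forms preserving $\Lambda^+$ and
$\Lambda^-$. Its restriction to $\Lambda^+$ is $W^+$. In particular there are
functions $b,f,c$ such that
\begin{equation}\label{deff}
W(X,Y)=b\,X\wedge Y+f\,\Phi+c\,X^*\wedge Y^* .
\end{equation}

The three statements of Theorem~\ref{main} can now be written in this frame.

\begin{enumerate}
\item[a)] From $d^2F=0$ we get $d\theta\wedge F=0$, so $d\theta$ is orthogonal
to $F$. Hence $d\theta^+=0$ if and only if $d\theta(X,Y)=0$ for both choices of
$D$.
\item[b)] By definition $W^+_2$ is the part of $W^+$ that interchanges
$\mathbb RF$ and $F^\perp$. Since $W^+$ is self-adjoint, $W^+_2=0$ if and only
if $f=0$ for both choices of $D$.
\item[c)] By definition $(\delta W^+)^-$ is the part of the $TM$-valued 2-form
$\delta W^+$ that satisfies $\beta(PU,V)=-P\beta(U,V)$. It consists of the
components whose three arguments lie in the same eigenbundle. On such arguments
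$\delta W^+=\delta W$, because $X\wedge Y$ is self-dual and $\nabla$ preserves
$\Lambda^\pm$. Hence $(\delta W^+)^-=0$ if and only if $\delta W(A;X,Y)=0$ for
all $A\in D$ and both choices of $D$.
\end{enumerate}

\section{ParaHermitian 4-manifold in a gradient frame}\label{core}

Fix $D=T^+$ or $D=T^-$. By the Frobenius theorem there are local functions
$x,y$ with $D=\ker dx\cap\ker dy$. Since $D^\perp=D$, the fields
\[
X=\grad x,\qquad Y=\grad y
\]
form a frame of $D$. We work in this frame from now on.

\subsection{The connection along the leaves}

\begin{lem}\label{conn}
We have $\nabla_XX=\nabla_YY=0$ and
\begin{equation}\label{nab}
\nabla_XY=-\nabla_YX=\tfrac12\bigl(\theta(Y)X-\theta(X)Y\bigr).
\end{equation}
Consequently, for $A\in D$, the operator $\nabla_A$ preserves $D$ and
\begin{equation}\label{det}
\nabla_A(X\wedge Y)=-\tfrac12\,\theta(A)\,X\wedge Y .
\end{equation}
\end{lem}

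\begin{proof}
A null gradient field $Z$ satisfies $g(\nabla_ZZ,U)=g(\nabla_UZ,Z)=0$ for all
$U$. Taking $Z=X,\,Y,\,X+Y$ gives $\nabla_XX=\nabla_YY=0$ and
$\nabla_XY=-\nabla_YX=\frac12[X,Y]$.

For $D=T^\pm$ we have $i_XF=\mp dx$ and $i_YF=\mp dy$. Hence
$\mathcal L_XF=i_XdF$ and $\mathcal L_X(i_YF)=\mp d(Xy)=0$. Since $F(X,Y)=0$,
it follows that
\[
0=\mathcal L_X(i_YF)=i_{[X,Y]}F+i_Yi_X(\theta\wedge F)
 =i_{[X,Y]}F+\theta(X)\,i_YF-\theta(Y)\,i_XF .
\]
As $F$ is non-degenerate, $[X,Y]=\theta(Y)X-\theta(X)Y$. This proves
\eqref{nab}, and \eqref{det} follows on taking $A=X$ and $A=Y$.
\end{proof}

\subsection{The Weyl tensor and its co-differential}

\begin{lem}\label{curv}
The function $f$ in \eqref{deff} satisfies
\begin{equation}\label{wf}
W(X,Y)A=fA\quad(A\in D),\qquad\qquad f=-\tfrac14\,d\theta(X,Y).
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{conn}, $R(X,Y)$ preserves $D$. Its trace on $D$ is the factor by
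which it multiplies $X\wedge Y$, and this is $-\frac12d\theta(X,Y)$ by
\eqref{det}. Since $D$ is isotropic, \eqref{weyl} gives
\[
R(X,Y)A-W(X,Y)A=h(Y,A)X-h(X,A)Y,\qquad A\in D .
\]
The right side is an endomorphism of $D$ with trace $h(Y,X)-h(X,Y)=0$. So
$W(X,Y)$ also preserves $D$, with trace $-\frac12d\theta(X,Y)$. Therefore $c=0$
in \eqref{deff}, and $W(X,Y)$ acts on $D$ as the scalar $f$, with trace $2f$.
\end{proof}

\begin{lem}\label{div}
For every $A\in D$,
\begin{equation}\label{key}
\delta W(A;X,Y)=Af+\tfrac52\,\theta(A)f .
\end{equation}
\end{lem}

\begin{proof}
Both sides are linear in $A$, and both change sign when $x$ and $y$ are
interchanged. So it suffices to take $A=X$. In the frame $X,Y,X^*,Y^*$ the
trace defining $\delta W$ is
\begin{equation}\label{trace}
\begin{split}
\delta W(X;X,Y)={}&(\nabla_XW)(X,Y,X,X^*)+(\nabla_YW)(X,Y,X,Y^*)\\
&+(\nabla_{X^*}W)(X,Y,X,X)+(\nabla_{Y^*}W)(X,Y,X,Y).
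\end{split}
\end{equation}
The third term vanishes by skew-symmetry.

For the first two terms, differentiate $W(X,Y)X=fX$ along $B\in D$. Since
$\nabla_BX\in D$, equations \eqref{det} and \eqref{wf} give
\[
(\nabla_BW)(X,Y)X=\nabla_B(fX)+\tfrac12\theta(B)fX-f\,\nabla_BX
=\bigl(Bf+\tfrac12\theta(B)f\bigr)X .
\]
So the first term is $Xf+\frac12\theta(X)f$ and the second is zero.

For the last term, differentiate the identity $W(X,Y,X,Y)=0$ along any vector
$U$. The pair symmetry of $W$ and \eqref{wf} give
\begin{align*}
(\nabla_UW)(X,Y,X,Y)&=-2W(X,Y,\nabla_UX,Y)-2W(X,Y,X,\nabla_UY)\\
&=2f\,g(Y,\nabla_UX)-2f\,g(X,\nabla_UY)\\
&=-4f\,g(\nabla_UY,X)=-4f\,g(\nabla_XY,U).
\end{align*}
The last line uses $g(X,Y)=0$ and then the symmetry of the Hessian of $y$. For
$U=Y^*$ this equals $2\theta(X)f$, by \eqref{nab}. Adding the terms of
\eqref{trace} gives \eqref{key}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

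By Section~\ref{prel} it is enough to prove, for each choice of $D$ and on the
domain of each gradient frame, that
\begin{equation}\label{one}
d\theta(X,Y)\equiv0\quad\Longleftrightarrow\quad f\equiv0
\quad\Longleftrightarrow\quad\delta W(\,\cdot\,;X,Y)|_D\equiv0 .
\end{equation}
The first equivalence is Lemma~\ref{curv}. If $f\equiv0$, then
$\delta W(\,\cdot\,;X,Y)$ vanishes on $D$ by Lemma~\ref{div}.

Conversely, suppose that it vanishes on $D$. Then $Af=-\frac52\theta(A)f$ for
all $A\in D$, and in particular $\theta(Y)Xf=\theta(X)Yf$. Applying the equation
to $X$, $Y$ and $[X,Y]$, and then using \eqref{wf}, we obtain
\[
0=X(Yf)-Y(Xf)-[X,Y]f=-\tfrac52\,f\,d\theta(X,Y)=10f^2 .
\]
Hence $f\equiv0$. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor}}

The hypothesis makes $\rho$, and hence $h$, vanish on $D\times D$. By
Lemma~\ref{conn}, $(\nabla_Ah)(B,C)=0$ for $A,B,C\in D$. The contracted second
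Bianchi identity
\[
\delta W(A;B,C)=(\nabla_Bh)(C,A)-(\nabla_Ch)(B,A),
\]
which is needed only for this corollary, now gives c). \hfill$\Box$

\section{Remarks and an example}

\begin{rem}
Section~\ref{core} uses the integrability of $D$ alone. So \eqref{one} holds for
any integrable eigenbundle of an almost paraHermitian 4-manifold, whether or not
the other one is integrable.
\end{rem}

\begin{rem}
On a Hermitian surface, take $D=T^{0,1}$, let $x,y$ be holomorphic coordinates,
and extend all tensors complex-linearly. Then $i_XF$ and $i_YF$ are again
constant multiples of $dx$ and $dy$, and Section~\ref{core} applies without
further change. This gives the corresponding equivalences of \cite{AG}.
\end{rem}

In \cite{IZ} the second form of c) is written
$\delta W(X^{1,0};Y^{1,0},Z^{1,0})=0$. To be equivalent to $(\delta W^+)^-=0$,
this equation has to be taken together with its conjugate on $T^-$, as we have
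done. The condition on $T^+$ alone is strictly weaker.

\begin{example}
On $\mathbb R^4$ with coordinates $u^1,u^2,v^1,v^2$, let $T^+$ be spanned by the
$\partial/\partial u^i$ and $T^-$ by the $\partial/\partial v^i$. Let $g$ be the
paraHermitian metric with
\[
F=du^1\wedge dv^1+e^{v^1v^2}du^2\wedge dv^2 .
\]
Then $\theta=v^2dv^1$, so $d\theta=dv^2\wedge dv^1$ vanishes on $T^+$ but not on
$T^-$. By \eqref{one}, $\delta W$ vanishes on all triples of vectors in $T^+$,
although $d\theta^+\neq0$.
\end{example}

\end{document}
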